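# A duality-free proof of the Gabriyelyan–Kąkol theorem on free locally convex spaces with a 𝔊-base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan and Kąkol proved that, for a Dieudonné complete Ascoli space $X$, the free locally convex space $L(X)$ has a 𝔊-base if and only if $C_k(X)$ has a compact resolution swallowing compact sets. We prove this in half a page, without the completeness assumption, from the definition of $L(X)$ and the Arzelà–Ascoli theorem. The method also shortens the proofs of their results on σ-compact, metrizable and countable spaces. Finally, we answer their question about the role of the Ascoli hypothesis.

## 1. Introduction

Spaces are Tychonoff, scalars are real, and $\mathbb N^{\mathbb N}$ is ordered coordinatewise. A **𝔊-base** at a point is a decreasing neighbourhood base $(U_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$. A space has a 𝔊-base if it has one at each point. A **swallowing resolution** of a space is an increasing family $(K_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$ of compact sets such that every compact set lies in some $K_\alpha$.

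We write $C_k(X)$ and $C_p(X)$ for $C(X)$ with the compact-open and pointwise topologies. The space $X$ is **Ascoli** if every compact subset of $C_k(X)$ is equicontinuous. For compact sets, equicontinuity is the same as the even continuity used in [GK]; see [G, Lemma 2.2].

**Theorem 1.** *Let $X$ be an Ascoli space. Then $L(X)$ has a 𝔊-base if and only if $C_k(X)$ has a swallowing resolution.*

### Previous proofs

For Dieudonné complete $X$, this is the main theorem of Gabriyelyan and Kąkol [GK, Theorem 1.2]. They pass to the completion of $L(X)$, identify it with a space of measures by a theorem of Uspenskiĭ, and apply the bipolar and Arzelà–Ascoli theorems.

The simplest route I know in the literature starts from Raikov's theorem [R]: the topology of $L(X)$ is that of uniform convergence on the pointwise bounded equicontinuous subsets of $C(X)$.

- Banakh and Leiderman [BL1; BL2, §4] take polars to compare these sets with the neighbourhoods of zero. Theorem 1 then follows by Arzelà–Ascoli. They also characterize all $X$ for which $L(X)$ has a 𝔊-base.
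- Gabriyelyan [G, Theorem 1.2] deduces from Raikov's theorem that $L(X)$ embeds canonically in $C_k(C_k(X))$ when $X$ is Ascoli.

So it already follows from known results that completeness can be dropped. All these arguments recover the topology of $L(X)$ from its dual, and hence rest on the Hahn–Banach theorem.

### What is new

The proof in §2 needs no representation of the topology of $L(X)$. It uses no completion, measures, Raikov's theorem, or Hahn–Banach theorem.

The forward implication is close to the polar argument. The main change is in the converse, where duality was used to recover a seminorm from a set of functions. It suffices to recover the seminorm on points of $X$ and their differences, and there the triangle inequality does the job. A supremum of seminorms then gives the base.

The ingredients are classical: Kuratowski's distance functions, and maximal seminorms in the style of Graev and Arens–Eells [AE]. Nickolas and Tkachenko [NT] use pseudometrics in a similar spirit for free abelian groups.

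Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 reprove the other principal results of [GK]. That paper also asks, after its Theorem 3.2, whether the Ascoli hypothesis is essential. Section 5 shows that it is automatic in one direction and indispensable in the other.

**Theorem 2.**

(a) *For any $X$, the space $C_k(X)$ has a swallowing resolution if and only if $X$ is Ascoli and $L(X)$ has a 𝔊-base.*

(b) *There is a countable space $X$ such that $L(X)$ has a 𝔊-base but $C_k(X)$ has no swallowing resolution.*

I have not found (a) in the literature. Part (b) can also be obtained by combining results of [BL1] and [T].

## 2. Proof of Theorem 1

### Standard facts

The space $L(X)$ is the vector space with basis $X$, carrying the finest locally convex topology for which the inclusion of $X$ is continuous. In other words:

**(C)** A seminorm $p$ on $L(X)$ is continuous if and only if, for each $x\in X$, we have $p(x-y)\to0$ as $y\to x$ in $X$.

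Call a family $(p_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$ of continuous seminorms **fundamental** if it is increasing and every continuous seminorm is at most some $p_\alpha$. A locally convex space has a 𝔊-base exactly when it has a fundamental family. Given $(p_\alpha)$, take $U_\alpha=\{p_\alpha<1\}$. Given $(U_\alpha)$, take the Minkowski functionals of the absolutely convex hulls.

We use the easy half of the Arzelà–Ascoli theorem, valid for every $X$: *a pointwise bounded equicontinuous set that is closed in the product $\mathbb R^X$ is compact in $C_k(X)$.* Indeed, it is pointwise compact by Tychonoff's theorem, and the two topologies agree on equicontinuous sets.

### The proof

Put $X_0=X\cup\{0\}\subseteq L(X)$, and extend every function $f$ on $X$ by $f(0)=0$. For a seminorm $p$ on $L(X)$, let
$$\operatorname{Lip}(p)=\{f\in\mathbb R^X:\ |f(x)-f(y)|\le p(x-y)\ \text{ for all }x,y\in X_0\}.$$
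If $p$ is continuous, this set is equicontinuous, pointwise closed and pointwise bounded (take $y=0$), so it is compact in $C_k(X)$. For every $p$,
$$p(x-y)=\max_{f\in\operatorname{Lip}(p)}|f(x)-f(y)|\qquad(x,y\in X_0).\tag{1}$$
The maximum is attained at $f(z)=p(z-y)-p(y)$, which lies in $\operatorname{Lip}(p)$ by the triangle inequality.

**(⇒)** Let $(p_\alpha)$ be a fundamental family. A nonempty compact set $K\subseteq C_k(X)$ is pointwise bounded and equicontinuous. So
$$q_K\Big(\sum t_ix_i\Big)=\sup_{f\in K}\Big|\sum t_if(x_i)\Big|\tag{2}$$
is a seminorm, and it is continuous by (C). Choose $\alpha$ with $q_K\le p_\alpha$. Then $K\subseteq\operatorname{Lip}(q_K)\subseteq\operatorname{Lip}(p_\alpha)$. Thus the sets $\operatorname{Lip}(p_\alpha)$ form a swallowing resolution.

**(⇐)** Let $(K_\alpha)$ be a swallowing resolution. We may assume that each $K_\alpha$ contains $\operatorname{Lip}(0)=\{0\}$. Define an increasing family by the pointwise supremum
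$$p_\alpha=\sup\{q:\ q\text{ is a seminorm on }L(X),\ \operatorname{Lip}(q)\subseteq K_\alpha\}.$$
Applying (1) to each such $q$ gives
$$p_\alpha(x-y)\le\sup_{f\in K_\alpha}|f(x)-f(y)|\qquad(x,y\in X_0).$$
Taking $y=0$ shows that $p_\alpha$ is finite on the basis $X$, so it is a seminorm. Since $K_\alpha$ is equicontinuous, $p_\alpha$ is continuous by (C). If $q$ is any continuous seminorm, the compact set $\operatorname{Lip}(q)$ lies in some $K_\alpha$, and then $q\le p_\alpha$. Thus $(p_\alpha)$ is fundamental. ∎

**Remark.** The equivalence in [GK, Theorem 3.2], stated for the Dieudonné completion $\mu X$, also follows. A continuous seminorm on $L(X)$ has the form $\|T(\cdot)\|$ for a continuous linear map $T$ into a Banach space. The map $T|_X$ extends continuously to $\mu X$, so the seminorm extends continuously to $L(\mu X)$. As the span of $X$ is dense in $L(\mu X)$, restriction is an order isomorphism between the two sets of continuous seminorms. Hence $L(X)$ has a 𝔊-base if and only if $L(\mu X)$ does. When $\mu X$ is Ascoli, apply Theorem 1 to it.

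## 3. σ-compact spaces

Write $\Delta_C=\{(x,x):x\in C\}$. We recall three definitions from [GK].

- $X$ is of **$\mathbb N^{\mathbb N}$-uniformly compact type** if, for each compact $C\subseteq X$, the set $\Delta_C$ has a decreasing neighbourhood base in $X^2$ indexed by $\mathbb N^{\mathbb N}$.
- A compatible uniformity on $X$ is **Ascoli** if every compact subset of $C_k(X)$ is uniformly equicontinuous for it.
- A **𝔊-base of a uniformity** is a decreasing base of entourages indexed by $\mathbb N^{\mathbb N}$.

**Theorem 3.**

1. *If $X$ is σ-compact and of $\mathbb N^{\mathbb N}$-uniformly compact type, then $L(X)$ has a 𝔊-base.*
2. *If $X$ is σ-compact and Ascoli, then $L(X)$ has a 𝔊-base if and only if $X$ has an Ascoli uniformity with a 𝔊-base.*
3. *If $X$ is countable, then $L(X)$ has a 𝔊-base if and only if $X$ does.*
4. *If $X$ is metrizable, then $L(X)$ has a 𝔊-base if and only if $X$ is σ-compact.*

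These are Theorems 1.7 and 1.4 and Corollaries 1.9 and 1.8 of [GK]. There, parts 1 and 3 carry an Ascoli hypothesis, which the results of [BL1, BL2] also remove.

One construction gives all four existence statements. It imposes the bounds of [GK, §2] directly on seminorms instead of on functions.

**Lemma 4.** *Let $X$ be the union of compact sets $C_1\subseteq C_2\subseteq\cdots$. For each $n$, let $(U_{n,\alpha})_{\alpha\in\mathbb N^{\mathbb N}}$ be a decreasing family of neighbourhoods of $\Delta_{C_n}$ in $X^2$. Suppose that for every continuous seminorm $q$ and every $n$ there is $\alpha$ such that $q(x-y)\le1/n$ on $U_{n,\alpha}$. Then $L(X)$ has a 𝔊-base.*

*Proof.* The ordered set $(\mathbb N\times\mathbb N^{\mathbb N})^{\mathbb N}$ is isomorphic to $\mathbb N^{\mathbb N}$. For an element $a=(m_n,\alpha_n)_n$, let $p_a$ be the supremum of all seminorms $q$ such that, for every $n$,
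$$q\le m_n\ \text{ on }C_n,\qquad q(x-y)\le1/n\ \text{ for }(x,y)\in U_{n,\alpha_n}.$$
Then $p_a$ satisfies the same inequalities. Each point of $X$ lies in $C_n$ for all large $n$, so $p_a$ is finite and, by (C), continuous. The family $(p_a)$ is increasing, and every continuous seminorm satisfies the inequalities for some $a$. So the family is fundamental. ∎

*Proof of Theorem 3.* For a continuous seminorm $q$, the set $\{(x,y):q(x-y)<1/n\}$ is an open neighbourhood of the diagonal. So Lemma 4 applies whenever each family $(U_{n,\alpha})_\alpha$ is a neighbourhood base of $\Delta_{C_n}$. This proves part 1.

For "if" in part 4, let $U_{n,\alpha}$ be the $1/\alpha(1)$-neighbourhood of $\Delta_{C_n}$ in a compatible metric on $X^2$.

For "if" in part 3, take each $C_n$ finite and put $U_{n,\alpha}=\bigcup_{x\in C_n}V_\alpha(x)^2$, where $(V_\alpha(x))$ is a 𝔊-base at $x$. The converse holds because $X$ is a subspace of $L(X)$.

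For part 2, let $(U_\alpha)$ be a 𝔊-base of an Ascoli uniformity. For continuous $q$, the compact set $\operatorname{Lip}(q)$ is uniformly equicontinuous. By (1), Lemma 4 applies with $U_{n,\alpha}=U_\alpha$. Conversely, if $L(X)$ has a 𝔊-base, so does the uniformity it induces on $X$. This uniformity is Ascoli because the seminorms (2) are continuous.

It remains to prove "only if" in part 4, which we do next.

## 4. Necessity of σ-compactness

We need a theorem of Christensen [Ch]. For completeness we include a proof by a standard kind of tree argument.

**Lemma 5 (Christensen).** *If a subspace $Y$ of a metric space $Z$ has a swallowing resolution $(K_\alpha)$, then $Y$ is a $G_\delta$ in $Z$.*

*Proof.* Closed sets are $G_\delta$, so we may assume that $Y$ is dense. For a finite sequence $s$ in $\mathbb N$, let $W_s$ be the union of all open $V\subseteq Z$ such that each compact subset of $V\cap Y$ lies in some $K_\alpha$ with $\alpha$ extending $s$. Then $W_\emptyset=Z$. The countably many sets
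$$D_s=W_s\setminus\bigcup_nW_{s^\frown n}$$
are $F_\sigma$. We show that their union is $Z\setminus Y$.

Suppose $y\in Y\cap D_s$, and let $V$ witness $y\in W_s$. For each $n$, since $y\notin W_{s^\frown n}$, there is a compact set $C_n\subseteq Y\cap V\cap B(y,1/n)$ lying in no $K_\alpha$ with $\alpha$ extending $s^\frown n$. Then $\{y\}\cup\bigcup_nC_n$ is a compact subset of $V\cap Y$ lying in no $K_\alpha$ with $\alpha$ extending $s$. This contradicts the choice of $V$.

Now suppose $z$ lies in no $D_s$. By induction there is $\alpha$ with $z\in W_{\alpha|k}$ for all $k$. Choose $y_k\in Y\cap W_{\alpha|k}$ with $y_k\to z$, and choose $\alpha_k$ extending $\alpha|k$ with $y_k\in K_{\alpha_k}$. The coordinatewise supremum $\beta=\sup_k\alpha_k$ is finite. All $y_k$ lie in $K_\beta$, so $z\in K_\beta\subseteq Y$. ∎

Suppose $L(X)$ has a fundamental family $(p_\alpha)$. For each $f\in C(X)$, the seminorm $q_{\{f\}}$ is continuous, so $f\le p_\alpha|_X$ for some $\alpha$. The next lemma, with $\varphi_\alpha=1+p_\alpha|_X$, therefore completes the proof of Theorem 3. Its separable case follows [BL1, Theorem 2.2].

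**Lemma 6.** *Let $M$ be metrizable, and let $(\varphi_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$ be an increasing family of arbitrary functions $M\to[1,\infty)$. If every $f\in C(M)$ is at most some $\varphi_\alpha$, then $M$ is σ-compact.*

*Proof.* If $M$ is separable, embed it in a compact metric space $(Z,\rho)$. Using open balls, put
$$K_\alpha=Z\setminus\bigcup_{x\in M}B\big(x,1/\varphi_\alpha(x)\big).$$
These are increasing compact subsets of $Z\setminus M$. A nonempty compact set $K\subseteq Z\setminus M$ lies in $K_\alpha$ as soon as $1/\rho(\cdot,K)\le\varphi_\alpha$ on $M$. By Lemma 5, $Z\setminus M$ is a $G_\delta$, so $M$ is σ-compact.

If $M$ is not separable, it has a closed discrete subset $D$ of size $\aleph_1$. By Tietze's theorem, every real function on $D$ is at most some $\varphi_\alpha|_D$. Transporting these functions by a bijection, the separable case shows that every set of reals of size $\aleph_1$ is σ-compact. This is false. If $\mathfrak c=\aleph_1$, the irrationals are a counterexample. If $\mathfrak c>\aleph_1$, every such set is a counterexample, since uncountable compact sets of reals have size $\mathfrak c$. ∎

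## 5. The Ascoli hypothesis: proof of Theorem 2

In this section only, we use a theorem of Tkachuk [T]: *if $C_p(X)$ is covered by an increasing family of compact sets indexed by $\mathbb N^{\mathbb N}$, then $C_p(X)$ is $K$-analytic, and hence Lindelöf.*

**Proof of (a).** By Theorem 1, it suffices to show that $X$ is Ascoli whenever $C_k(X)$ has a swallowing resolution $(K_\alpha)$.

Suppose a compact set $K\subseteq C_k(X)$ is not equicontinuous at $x_0$. Replace $K$ by its image under the continuous map $f\mapsto|f-f(x_0)|$. Its members are then nonnegative and vanish at $x_0$. For some $\varepsilon>0$, the point $x_0$ lies in the closure of
$$A=\{x:\ f(x)>\varepsilon\text{ for some }f\in K\}.$$

*Reduction to a sequence.* This step is a case of Asanov's theorem on tightness. By Tkachuk's theorem, the closed set $\{u\in C_p(X):u(x_0)=1\}$ is Lindelöf. It is covered by the open sets $\{u:u(a)\ne0\}$ with $a\in A$, hence by those with $a$ in some countable $B\subseteq A$. Complete regularity gives $x_0\in\overline B$. Choose $f_1,f_2,\ldots\in K$ such that $g=\sup_nf_n$ exceeds $\varepsilon$ on $B$. The function $g$ is finite and $g(x_0)=0$, so $g$ is discontinuous.

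*Splitting $g$ into two continuous functions.* Put $g_0=0$, $g_n=\max(f_1,\dots,f_n)$ and $h_n=g_n-g_{n-1}\ge0$. For compact $C\subseteq X$, the set $\{f_n|_C:n\in\mathbb N\}$ is totally bounded in the supremum norm. Hence $\sum_nh_n$ converges to $g$ uniformly on $C$.

Give $\mathbb R^X$ the Hausdorff topology of uniform convergence on compact sets, so that $C_k(X)$ is a subspace. Define
$$\Phi:\{0,1\}^{\mathbb N}\to\mathbb R^X,\qquad\Phi(t)=\sum_nt_nh_n.$$
This map is continuous, because $|\Phi(t)-\Phi(t')|\le g-g_N$ when $t$ and $t'$ agree in the first $N$ coordinates.

Let $Y=\Phi^{-1}(C(X))$. The sets $\Phi^{-1}(K_\alpha)$ are compact, and $\Phi$ maps compact subsets of $Y$ to compact subsets of $C_k(X)$. So these sets form a swallowing resolution of $Y$, and $Y$ is a $G_\delta$ by Lemma 5. It is dense, since it contains all finitely supported sequences.

By Baire's theorem, $Y$ meets its image under the homeomorphism $t\mapsto1-t$. For $t$ in the intersection, $g=\Phi(t)+\Phi(1-t)$ is continuous. This is a contradiction. ∎

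**Proof of (b).** Take the Arens–Fort space $X=\mathbb N^2\cup\{\infty\}$. The points of $\mathbb N^2$ are isolated, and a base at $\infty$ consists of the sets
$$V_\alpha=\{\infty\}\cup\{(m,n):\ m\ge\alpha(1),\ n\ge\alpha(m+1)\}.$$
This space is countable, hence Dieudonné complete. It has a 𝔊-base, so $L(X)$ has one by part 3 of Theorem 3.

Every infinite set $S\subseteq\mathbb N^2$ has an infinite subset missing some $V_\alpha$. Take its intersection with a column $\{m\}\times\mathbb N$ if some such intersection is infinite, and take $S$ itself otherwise. That subset is closed and discrete, so all compact subsets of $X$ are finite.

It follows that the indicator functions of the isolated points form a sequence converging to $0$ in $C_k(X)$. This sequence is not equicontinuous at $\infty$, so $X$ is not Ascoli. By (a), $C_k(X)$ has no swallowing resolution. ∎

## References

Statement numbers refer to the arXiv versions.

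[AE] R. Arens and J. Eells, *On embedding uniform and topological spaces*, Pacific J. Math. 6 (1956), 397–403.

[BL1] T. Banakh and A. Leiderman, *𝔊-bases in free (locally convex) topological vector spaces*, arXiv:1606.01967.

[BL2] T. Banakh and A. Leiderman, *$\omega^\omega$-dominated function spaces and $\omega^\omega$-bases in free objects of topological algebra*, Topology Appl. 241 (2018), 203–241; arXiv:1611.06438.

[Ch] J. P. R. Christensen, *Topology and Borel Structure*, North-Holland, 1974.

[G] S. Gabriyelyan, *On the Ascoli property for locally convex spaces*, arXiv:1611.02994.

[GK] S. Gabriyelyan and J. Kąkol, *Free locally convex spaces with a small base*, arXiv:1604.02555.

[NT] P. Nickolas and M. Tkachenko, *The character of free topological groups I*, Appl. Gen. Topol. 6 (2005), 15–41.

[R] D. A. Raikov, *Free locally convex spaces for uniform spaces*, Mat. Sb. 63 (1964), 582–590.

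[T] V. V. Tkachuk, *A space $C_p(X)$ is dominated by irrationals if and only if it is $K$-analytic*, Acta Math. Hungar. 107 (2005), 253–265.
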